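\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}

\title{The two-weight codes whose Stanley-Reisner rings have pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A linear code is called pure if the Stanley-Reisner ring of its parity check
matroid has a pure minimal free resolution. Every one-weight code is pure,
while Ghorpade and Singh found that some two-weight codes are pure and others
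are not. We determine which two-weight codes are pure, over every finite field
and in every dimension. In dimension at least $3$ they are the codes that come
from affine spaces, Baer subgeometries, maximal arcs, unitals, ovoids and the
$11$-point ternary Golay set. We deduce this from a classification of all pure
codes whose three smallest weights are not their first three generalized
Hamming weights. An example shows that the weight enumerator of a two-weight
code does not decide purity.
\end{abstract}

\section{Introduction}

Consider a linear code $C$ of length $n$ and dimension $k$ over $\Fq$. By a
\emph{weight} of $C$ we mean the Hamming weight of a non-zero word. The
generalized Hamming weight $d_i$ is the least size of the support of an
$i$-dimensional subcode.

The independent sets of columns of a parity check matrix form a simplicial
complex, and Johnsen and Verdure \cite{JV1} proved that $d_i$ is the smallest
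shift at step $i$ of the minimal free resolution of its Stanley-Reisner ring.
The code is \emph{pure} when there is no other shift at any step. The Betti
numbers of a pure code are therefore given by the formula of Herzog and K\"uhl
\cite{HK},
\begin{equation}\label{hk}
\beta_i=\prod_{\substack{1\leqslant j\leqslant k\\ j\neq i}}
\frac{d_j}{|d_j-d_i|}.
\end{equation}

MDS codes are pure, and so are the codes with only one weight \cite{JV2}.
Ghorpade and Singh \cite{GS} proved that the first order Reed-Muller codes are
pure. These have two weights, and they went on to study purity for two-weight
codes. Working through families from the survey of Calderbank and Kantor
\cite{CK}, they found that it sometimes holds and sometimes fails. This leaves
the problem of saying which two-weight codes are pure. It cannot be solved one
family at a time, since no classification of two-weight codes is known. The
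purpose of this article is to solve it.

\subsection{Plan of the paper}

Section 2 translates purity into a condition on a set of points in projective
space, and introduces the sets that occur in the answer.

Section 3 compares such a set with its projection from one of its own points.
Its main tool is an identity that limits the sets having a given projection.

Section 4 contains the classification. Its first part deals with codes that
have no word of weight $d_2$, its second part with codes that have no word of
weight $d_3$, and its third part with two-weight codes.

Section 5 gives the resolutions of the codes we have found, and some further
consequences.

\subsection{Main results}

Every weight of a pure code is one of $d_1,\ldots,d_k$, and $d_1$ always occurs.
We determine all pure codes in which $d_2$ does not occur
(Theorem~\ref{nod2}), and all remaining pure codes in which $d_3$ does not occur
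(Theorem~\ref{nod3}). Nothing is assumed about the field, the dimension or the
number of weights.

A two-weight code of dimension at least $3$ misses $d_2$ or $d_3$. We conclude
(Theorem~\ref{main}) that it is pure exactly when it comes from an affine space,
a Baer subgeometry, a maximal arc, a unital, an ovoid or the $11$-point ternary
Golay set. Only the first two exist in dimension $6$ or more.

\subsection{Remarks on earlier work}

The weights of a pure two-weight code are $d_1$ and $d_c$ for some $c$ with
$2\leqslant c\leqslant k$. The cases $c=k$ and $c=k-1$ are covered by known
results in finite geometry. For $c=k$ the code has a word of full support, and
such two-weight codes were classified by Jungnickel and Tonchev \cite{JT}. For
$c=k-1$ the point set meets every hyperplane in $1$ or $h$ points, and such sets
were classified by Tallini Scafati \cite{TS} in the plane and by Thas \cite{Th}
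in higher dimension. We treat every $c$, and Theorems~\ref{nod2} and~\ref{nod3}
allow any number of weights. The induction passes through the known cases, and
we include short proofs of them where they arise.

The matroids in question are the perfect matroid designs of Young, Murty and
Edmonds \cite{YME}. Over $\F{2}$, Murty \cite{Mu} determined the larger class of
connected matroids whose circuits all have the same size. Doyen and Hubaut
\cite{DH} studied the abstract linear spaces that are projective at each point;
Proposition~\ref{subplane} concerns such spaces when they are embedded in a
projective space.

Apart from the description of the resolution in \cite{JV1}, the classification
uses two classical facts. Every subplane of $\PG(2,q)$ is projectively
equivalent to $\PG(2,r)$ for a subfield $\F{r}$ of $\Fq$ (see \cite{H1}). The
ternary linear codes with parameters $[11,6,5]$ and $[12,6,6]$ are unique up to
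monomial equivalence \cite{P}.

\section{Definitions and notation}

Let $C$ be an $[n,k]$-code over $\Fq$, and let $R_C$ be the Stanley-Reisner ring,
over any field, of the complex of independent sets of columns of a parity check
matrix. We write $\beta_{i,\sigma}$ for its multigraded Betti numbers, where
$\sigma\subseteq\{1,\ldots,n\}$. The code is \emph{pure} if, for each $i$, all
$\sigma$ with $\beta_{i,\sigma}\neq0$ have the same size. The nullity of $\sigma$
is the dimension of the subcode of words supported in $\sigma$.

\begin{theorem}[{\cite[Section 4]{JV1}}]\label{jv}
We have $\beta_{i,\sigma}\neq0$ if and only if $\sigma$ is minimal under
inclusion among the sets of nullity $i$. The least size of such a set is $d_i$.
\end{theorem}

Fix a generator matrix of $C$. The nullity of $\sigma$ is $k$ minus the rank of
the columns outside $\sigma$. The sets in Theorem~\ref{jv} are thus the
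complements of the maximal sets of columns of rank $k-i$. This suggests the
following definition, in which the \emph{rank} of a set of projective points is
the vector space dimension of its span.

\begin{definition}
Let $X$ be a set of points spanning $\PG(k-1,q)$. A \emph{flat} of $X$ is its
intersection with a subspace. We call $X$ a \emph{pure set} of rank $k$, with
\emph{parameters} $(a_1,\ldots,a_k)$, if every flat of rank $j$ has exactly $a_j$
points. We put $a_0=0$.
\end{definition}

Let $C(X)$ be the code generated by a matrix whose columns represent the points
of $X$. A code \emph{comes from} $X$ if, up to monomial equivalence, it is
obtained from $C(X)$ by repeating all coordinates equally often and adding zero
coordinates. These operations multiply the weights and the $d_i$ by a common
factor.

\begin{lemma}\label{dictionary}
A code is pure if and only if it comes from a pure set.
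\end{lemma}

\begin{proof}
By Theorem~\ref{jv}, the code is pure if and only if any two maximal sets of
columns of the same rank have the same size. The zero columns belong to all of
these sets. In rank $1$ the condition says that all the points represented by
columns have the same multiplicity. Given this, the conditions in the other
ranks say that these points form a pure set.
\end{proof}

Let $X$ be a pure set of rank $k$. The code $C(X)$ has length $n=a_k$, and
$d_i=n-a_{k-i}$. For $1\leqslant i\leqslant k$ we put
\[A_i(X)=\bigl|\{\text{hyperplanes }H:\ H\cap X\text{ has rank }k-i\}\bigr|.\]
A linear form with kernel $H$ gives a word of weight $|X\setminus H|$. Hence
$C(X)$ has $(q-1)A_i(X)$ words of weight $d_i$, and no other non-zero words. In
particular $A_1(X)>0$. A \emph{secant} of $X$ is a line containing at least two
of its points. We write $\theta_m=(q^m-1)/(q-1)$.

The following sets will occur.
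\begin{itemize}
\item The whole space $\PG(k-1,q)$, which gives the simplex code.
\item The \emph{affine space} $\AG(k-1,q)$, that is, the complement of a
hyperplane. It gives the first order Reed-Muller code.
\item The subsets $\PG(k-1,r)$ and $\AG(k-1,r)$ of $\PG(k-1,q)$, where $\F{r}$ is
a subfield. When $q=r^2$, we call them the \emph{Baer subgeometry} and the
\emph{affine Baer subgeometry}.
\item A \emph{maximal arc} of degree $l$, where $2\leqslant l\leqslant q$. This
is a non-empty subset of $\PG(2,q)$ meeting every line in $0$ or $l$ points.
\item A \emph{unital}: a set of $r^3+1$ points of $\PG(2,r^2)$ meeting every line
in $1$ or $r+1$ points.
\item An \emph{ovoid}: a set of $q^2+1$ points of $\PG(3,q)$ meeting every plane
in $1$ or $q+1$ points.
\item A \emph{frame}: a set of $k+1$ points of $\PG(k-1,q)$, any $k$ of which are
independent. For $q=2$ it gives the even weight code.
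\item The \emph{Golay sets} $G_{11}\subset\PG(4,3)$ and $G_{12}\subset\PG(5,3)$.
They give the dual of the $[11,6,5]$ Golay code and the self-dual $[12,6,6]$
Golay code.
\end{itemize}
Sets are always considered up to projective equivalence.

All of these sets are pure. This needs comment only for ovoids and Golay sets.
If a secant of an ovoid contains $l$ of its points, then counting in the planes
through it gives $q^2+1=l+(q+1)(q+1-l)$, so $l=2$. Any four points of $G_{11}$ are
independent, and its hyperplane sections have $5$ or $2$ points. Any five points
of $G_{12}$ are independent, and its hyperplane sections have $6$, $3$ or $0$
points.

\begin{example}\label{running}
We use $G_{11}$ to illustrate the arguments. Its parameters are $(1,2,3,5,11)$,
so $(d_1,\ldots,d_5)=(6,8,9,10,11)$. The weights of the code are $d_1=6$ and
$d_3=9$, with $A_1=66$ and $A_3=55$. By \eqref{hk} its Betti diagram, with
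$\beta_i$ in column $i$ and row $d_i-i$, is
\[\begin{array}{c|ccccc}&1&2&3&4&5\\\hline
5&66\\6&&495&880&594&144\end{array}\]
\end{example}

\section{Relation between a pure set and its residues}

\begin{definition}
Let $X$ span $\PG(k-1,q)$, with $k\geqslant2$, and let $P\in X$. The
\emph{residue} $X_P\subseteq\PG(k-2,q)$ is the image of $X\setminus\{P\}$ under
projection from $P$. If $X$ is pure, we put $e(X)=a_2-1$.
\end{definition}

\begin{lemma}\label{residue}
Let $X$ be pure of rank $k\geqslant2$, and let $P\in X$.
\begin{itemize}
\item[a)] The set $X_P$ is pure of rank $k-1$, and its parameters $a'_j$ satisfy
$a_{j+1}=1+e(X)a'_j$ for $0\leqslant j\leqslant k-1$.
\item[b)] If $k\geqslant3$, then $e(X)\leqslant e(X_P)$.
\end{itemize}
\end{lemma}

\begin{proof}
The flats of rank $j$ of $X_P$ correspond to the flats of rank $j+1$ of $X$
containing $P$. Every point of $X_P$ has $e(X)$ preimages. This proves a). For b),
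a secant not passing through $P$ is projected injectively, so
$a_2\leqslant a'_2$.
\end{proof}

For a set $Y$ of points in a projective space and a real number $t>0$, put
\[\Phi_Y(t)=\sum_H\frac{t\,|Y\setminus H|}{1+t\,|Y\cap H|},\]
where $H$ runs through the hyperplanes of that space. If $Y$ is not empty, this is
a strictly increasing function of $t$.

\begin{proposition}\label{count}
The numbers $A_i(X)$ of a pure set depend only on $q$ and the parameters. If $X$
has rank $k\geqslant2$ and $Y=X_P$, then
\begin{equation}\label{rec}
A_i(X)=\frac{a_k}{a_{k-i}}\,A_i(Y)\qquad(1\leqslant i<k),
\end{equation}
and
\begin{equation}\label{phi}
\Phi_Y(e(X))=q^{k-1}-A_k(X)\leqslant q^{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=1$ we have $A_1(X)=1$. Let $k\geqslant2$. All
residues of $X$ have the same parameters, and so the same numbers $A_i$. For
$i<k$, count the pairs $(P,H)$ such that $P\in H\cap X$ and $H\cap X$ has rank
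$k-i$. This gives $a_{k-i}A_i(X)=a_kA_i(Y)$, which is \eqref{rec}.

Since $\sum_iA_i(X)=\theta_k$ and $\sum_iA_i(Y)=\theta_{k-1}$, we obtain
\[q^{k-1}=A_k(X)+\sum_{i<k}A_i(Y)\,\frac{a_k-a_{k-i}}{a_{k-i}}.\]
By Lemma~\ref{residue}, the last sum is $\Phi_Y(e(X))$. The two formulas determine
all the $A_i(X)$ from $q$ and the parameters.
\end{proof}

Taking residues $k-m$ times gives the \emph{residues of rank $m$} of $X$, with
$X$ itself as the residue of rank $k$. They all have the same parameters, and
\eqref{rec} yields:

\begin{corollary}\label{local}
Let $Z$ be a residue of rank $m$ of a pure set $X$, and let $i\leqslant m$. Then
$A_i(X)=0$ if and only if $A_i(Z)=0$.
\end{corollary}

\begin{example}\label{golay}
For the set in Example~\ref{running},
\[\Phi_{G_{11}}(1)=66\cdot\frac66+55\cdot\frac93=231=3^5-12.\]
The residues of $G_{12}$ have the parameters of $G_{11}$. Hence $G_{12}$ has
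$A_1=132$, $A_3=220$ and $A_6=12$, and
\[\Phi_{G_{12}}(1)=132\cdot\frac67+220\cdot\frac94+12\cdot12>752>3^6.\]
By \eqref{phi}, no pure set of rank $7$ has $G_{12}$ as a residue.
\end{example}

We need two more lemmas. The first is the counting argument behind a divisibility
theorem of Delsarte \cite{De}.

\begin{lemma}\label{divisible}
Let $X$ be a non-empty proper subset of $\PG(k-1,q)$, with $k\geqslant2$. If the
sizes of its hyperplane sections are all congruent modulo $h$, then $h$ divides
$q^{k-2}$.
\end{lemma}

\begin{proof}
For a point $Q$, the sum $\sum_{H\ni Q}|H\cap X|$ equals $|X|\theta_{k-2}$ if
$Q\notin X$, and $|X|\theta_{k-2}+q^{k-2}$ if $Q\in X$. The two sums have the same
number of terms, so they are congruent modulo $h$.
\end{proof}

A spanning subset of $\PG(k-1,q)$ is \emph{defined over} a subfield $K$ if it is
projectively equivalent to a subset of $\PG(k-1,K)$. The next lemma is a form of
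the principle that a representation of a matroid is governed by its cross-ratios
(compare \cite{DW}). We prove it using the normalization of Brylawski and Lucas
\cite{BL}.

\begin{lemma}\label{descent}
Let $X$ span $\PG(k-1,q)$, with $k\geqslant3$. If $X_P$ is defined over $K$ for
every $P\in X$, then so is $X$.
\end{lemma}

\begin{proof}
Choose a basis $\varepsilon_1,\ldots,\varepsilon_k$ representing points of $X$,
and represent $X$ by a matrix $(I\mid B)$. Form the bipartite graph on the rows
and columns of $B$ whose edges are the non-zero entries. The \emph{value} of a
cycle in this graph is the product of its entries with exponents alternately $1$
and $-1$. It is defined up to inversion, and is unchanged by scaling rows and
columns.

We claim that $X$ is defined over $K$ if and only if all values lie in $K$. If $X$
is defined over $K$, then $B$ can be scaled to a matrix over $K$. Conversely, scale
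$B$ so that the entries on a spanning forest are $1$. Every other non-zero entry is
then the value of a cycle, which proves the claim. The claim is equally valid for
matrices with zero or proportional columns.

A chord splits a cycle into two shorter cycles, and the value of the cycle is the
product of their values, suitably oriented. So it is enough to consider a
chordless cycle. If it avoids row $i$, then it is also a cycle of the matrix
obtained by deleting that row. This matrix represents the residue at
$\varepsilon_i$, so the value lies in $K$.

If the cycle passes through every row, then after renumbering and scaling its
columns are
\[v_j=\varepsilon_j-\varepsilon_{j+1}\quad(1\leqslant j<k),\qquad
v_k=\varepsilon_k-\lambda\varepsilon_1,\]
and its value is $\pm\lambda^{\pm1}$. Projection from $v_1$ identifies
$\varepsilon_1$ with $\varepsilon_2$. In the basis
$\varepsilon_2,\ldots,\varepsilon_k$, the images of $v_2,\ldots,v_k$ form a cycle
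of length $2(k-1)\geqslant4$ and value $\pm\lambda^{\pm1}$. As the residue at $v_1$
is defined over $K$, we get $\lambda\in K$.
\end{proof}

\section{Pure codes with a missing weight}

\subsection{Codes without words of weight $d_2$}

\begin{theorem}\label{nod2}
A pure code of dimension $k\geqslant2$ has no word of weight $d_2$ if and only if
it comes from one of the following sets:
\begin{itemize}
\item[a)] the whole space $\PG(k-1,q)$;
\item[b)] the affine space $\AG(k-1,q)$, with $k\geqslant3$;
\item[c)] a maximal arc;
\item[d)] an ovoid;
\item[e)] $G_{11}$ or $G_{12}$;
\item[f)] a frame, with $q=2$.
\end{itemize}
\end{theorem}

\begin{proof}
None of the sets in a)--e) has a hyperplane section of rank $k-2$. In f) we have
$d_2=3$, and all weights are even.

Conversely, let $X$ be a pure set with $A_2(X)=0$. We use induction on $k$. If
$k=2$, then $X$ is the whole line. Let $k\geqslant3$, put $e=e(X)$, and let $Y=X_P$.
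By Corollary~\ref{local} the set $Y$ is on the list, and we go through the
possibilities.

\medskip\noindent\emph{Case 1: $Y$ is the whole space.}
Then $|X|=1+e\theta_{k-1}$. If $e=q$, the set $X$ is the whole space. Suppose that
$e<q$. All residues of rank $k-1$ are whole spaces, so every hyperplane meets $X$
in $0$ or $h=1+e\theta_{k-2}$ points. By Lemma~\ref{divisible}, $h$ divides
$q^{k-2}$.

If $k=3$, then $X$ is a maximal arc, and its degree divides $q$. If $k\geqslant4$,
then $h>q$. As $h$ is a power of the characteristic, $q$ divides $h$. But
$h\equiv e+1\pmod q$, so $e=q-1$.

For any $k\geqslant3$, the equality $e=q-1$ forces $X$ to be an affine space.
Indeed, $\Phi_Y(q-1)<\Phi_Y(q)=q^{k-1}$, so by \eqref{phi} some hyperplane misses
$X$, and $|X|=q^{k-1}$. In particular, a maximal arc of degree $q$ is an affine
plane.

\medskip\noindent\emph{Case 2: $Y=\AG(k-2,q)$, with $k\geqslant4$.}
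One hyperplane misses $Y$, and the other $q\theta_{k-2}$ hyperplanes contain
$q^{k-3}$ of its $q^{k-2}$ points. Therefore
\[\Phi_Y(e)-q^{k-1}
=q^{k-2}\left(\frac{e(q^{k-2}-1)}{1+eq^{k-3}}+e-q\right)
=q^{k-2}\,\frac{e^2q^{k-3}-q}{1+eq^{k-3}}.\]
By \eqref{phi} we get $k=4$, $e=1$ and $A_4(X)=0$. So $X$ has $q^2+1$ points, and
meets every plane in $1$ or $q+1$ points. It is an ovoid.

\medskip\noindent\emph{Case 3: $Y$ is a maximal arc of degree $l<q$.}
The arc has $m=(q+1)(l-1)+1$ points. It has $m(q+1)/l$ secants and $q(q+1-l)/l$
external lines. Hence
\[\Phi_Y(1)-q^3=\frac{mq(2q+1-l)}{l+1}-q^3
=\frac{q(q-l)\bigl(q(l-3)+l-1\bigr)}{l+1}.\]
For $l\geqslant3$ this is positive, contrary to \eqref{phi}.

Let $l=2$. By Case 1, $q$ is a power of $2$, and $q\geqslant4$.
Lemma~\ref{residue} gives $e=1$. So $X$ consists of $q+3$ points of $\PG(3,q)$, no
four of them coplanar. Since $A_2(X)=0$, a plane through two of them contains a
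third. This is excluded by a theorem of Casse \cite{Ca}, and also by the following
count.

No point outside $X$ lies on two secants. The secants thus cover
\[q+3+\binom{q+3}{2}(q-1)=\frac{q(q+1)(q+3)}2<(q+1)(q^2+1)\]
points, and some point $Q$ lies on no secant. The planes through $Q$ divide the
pairs of points of $X$ into groups of three, so $3$ divides $\binom{q+3}2$. Next
take $Q'\notin X$ on the secant through $a,b\in X$. A plane through $Q'$ and two
points of $X\setminus\{a,b\}$ contains neither $a$ nor $b$, since otherwise it would
contain both. So $3$ also divides $\binom{q+1}2$. The difference of the two
binomial coefficients is $2q+3$. Thus $3$ divides $q$, a contradiction.

\medskip\noindent\emph{Case 4: $Y$ is an ovoid.}
Lemma~\ref{residue} gives $e=1$. By \eqref{rec}, there are $q(q^2+1)$ planes
meeting $Y$ in $q+1$ points and $q^2+1$ planes meeting it in one point. So
\[\Phi_Y(1)=q^2(q^2+1)\left(\frac{q-1}{q+2}+\frac12\right),\]
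which exceeds $q^4$ when $q\geqslant4$. For $q=2$ the parameters of $X$ are
$(1,2,3,4,6)$, and $X$ is a frame. For $q=3$ they are $(1,2,3,5,11)$. Then the dual
of $C(X)$ is a ternary $[11,6,5]$-code, and $X=G_{11}$.

\medskip\noindent\emph{Case 5: $Y$ is a Golay set, or a binary frame of rank at
least $3$.}
Again $e=1$. If $Y$ is a frame, Lemma~\ref{residue} shows that $X$ is a frame. If
$Y=G_{11}$, then $C(X)$ is a ternary $[12,6,6]$-code, and $X=G_{12}$. The case
$Y=G_{12}$ was excluded in Example~\ref{golay}.

\medskip
A binary frame of rank $2$ is a whole line, so all cases are covered.
\end{proof}

\subsection{Codes without words of weight $d_3$}

We begin in rank $3$, where the result is due to Tallini Scafati \cite{TS}.

\begin{lemma}\label{plane}
Let $X$ be a pure set of rank $3$ with $A_2(X)>0$ and $A_3(X)=0$. Then $q=r^2$, and
$X$ is a subplane of order $r$ or a unital.
\end{lemma}

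\begin{proof}
Put $e=e(X)$ and $s=|X_P|$. As $A_2(X)>0$, we have $2\leqslant s\leqslant q$. Every
line meets $X$ in $1$ or $e+1$ points, so $q=ef$ for an integer $f$ by
Lemma~\ref{divisible}. Equation \eqref{phi} reads
\[\frac{se(s-1)}{1+e}+(q+1-s)es=q^2.\]
After simplification, it says that $s$ is a root of
\begin{equation}\label{quad}
x^2-\bigl(f(e+1)+1\bigr)x+f^2(e+1)=0.
\end{equation}
Both roots are then positive integers. If $f=1$, they are $1$ and $q+1$, which is
impossible. So $f$ is a positive power of the characteristic $p$.

The sum of the roots is prime to $p$, so one root $u$ is prime to $p$. Considering
the product of the roots, we see that $e+1=gu$ for a positive integer $g$. Now
\eqref{quad} gives $u-1=fg(u-f)$, that is,
\[(u-f)(fg-1)=f-1.\]
Since $f\geqslant2$, this forces $g=1$ and $u=f+1$. Therefore $e=f$. Writing $r$ for
this number, we have $q=r^2$, and the roots are $r+1$ and $r^2$.

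If $s=r+1$, then $X$ has $r^2+r+1$ points, with $r+1$ on each secant, and so it is a
subplane of order $r$. If $s=r^2$, then $X$ has $r^3+1$ points and is a unital.
\end{proof}

We now find the pure sets of higher rank that have these residues.

\begin{proposition}\label{subplane}
Let $X$ be a pure set of rank $k\geqslant3$ whose residues of rank $3$ are subplanes
of order $r\geqslant2$. Then $\F{r}$ is a subfield of $\Fq$, and either
$X=\PG(k-1,r)$, or $k\geqslant4$ and $X=\AG(k-1,r)$.
\end{proposition}

\begin{proof}
Each residue of rank $3$ is defined over the subfield of order $r$. By
Lemma~\ref{descent} and induction on the rank, $X$ is defined over $\F{r}$. Regard
$X$ as a pure set in $\PG(k-1,r)$. Its residues of rank $3$ are then whole planes, so
Theorem~\ref{nod2} applies over $\F{r}$. Of the sets listed there, only the whole
spaces and the affine spaces of rank at least $4$ have whole planes as residues.
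For all the others, the residues of rank $3$ are maximal arcs.
\end{proof}

\begin{proposition}\label{unital}
No pure set of rank $4$ has a unital as a residue.
\end{proposition}

\begin{proof}
Suppose that $X\subseteq\PG(3,r^2)$ is such a set, with $e=e(X)$ and $Y=X_P$. The
unital $Y$ has $r^2(r^2-r+1)$ secants and $r^3+1$ tangents. So \eqref{phi} becomes
\begin{equation}\label{psi}
\frac{e(r-1)}{1+e(r+1)}+\frac e{1+e}\leqslant\frac{r^3}{r^3+1}.
\end{equation}
The left side is less than $1$ only if $e^2(r-1)<2e+1$, that is,
$e(r-1)\leqslant2$. For $(e,r)=(2,2)$ it equals $20/21$, which violates
\eqref{psi}. For $(e,r)=(1,3)$, equation \eqref{rec} gives
$A_1(X)=63\cdot29/5$, which is not an integer.

There remains $(e,r)=(1,2)$. Here $X$ consists of $10$ points of $\PG(3,4)$, no three
of them collinear, and a plane through three of them contains exactly four. All
residues of rank $3$ have the same parameters and the same $A_i$, so they are all
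unitals. There are $30$ planes with four points of $X$. Each contains three pairs of
secants that meet outside $X$, which makes $90$ such pairs. Each of the $45$ secants
has three points outside $X$. If no point outside $X$ lay on three secants, there
would be at most $135/2$ such pairs. So some $Q\notin X$ lies on three secants.

Suppose that a point $d\in X$ lies on no secant through $Q$. Then $Q$ is projected
from $d$ to a point outside the unital $X_d$. The three secants are projected to
secants of $X_d$ through this point. These are distinct, since no plane contains five
points of $X$. But if a point outside a unital of $\PG(2,4)$ lies on $x$ secants,
then $3x+(5-x)=9$, so $x=2$. This contradiction shows that the secants through $Q$
divide $X$ into five pairs $\{x,\bar x\}$.

Take $a,b,c\in X$ from three different pairs, and let $d$ be the fourth point of $X$
in their plane. This plane does not contain $Q$, for otherwise it would contain six
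points of $X$. So $d$ belongs to a fourth pair.

The residue $X_a$, with its secants, is a Steiner triple system on nine points, and
hence the affine plane of order $3$. Its lines through $\bar a$ are the triples
$\{\bar a,x,\bar x\}$. The map that fixes $\bar a$ and exchanges the points of each
of the other four pairs is therefore the reflection in the point $\bar a$, and it
preserves lines. It follows that $\{a,\bar b,\bar c,\bar d\}$ is coplanar. Applying
the same argument to this set at $\bar b$, we find that $\{\bar a,\bar b,c,d\}$ is
coplanar. Applying it once more, at $c$, we find that $\{a,b,c,\bar d\}$ is coplanar.
The plane through $a,b,c$ now contains five points of $X$, a contradiction.
\end{proof}

\begin{theorem}\label{nod3}
A pure code of dimension $k\geqslant3$ has words of weight $d_2$ but none of weight
$d_3$ if and only if $q$ is a square and the code comes from one of the following
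sets:
\begin{itemize}
\item[a)] the Baer subgeometry;
\item[b)] the affine Baer subgeometry, with $k\geqslant4$;
\item[c)] a unital.
\end{itemize}
\end{theorem}

\begin{proof}
The residues of rank $3$ of these sets are Baer subplanes or unitals. Both have
tangent lines and no external lines. By Corollary~\ref{local}, the listed sets have
$A_2>0$ and $A_3=0$.

Conversely, let $X$ be a pure set with $A_2(X)>0$ and $A_3(X)=0$. Its residues of
rank $3$ have the same parameters. By Corollary~\ref{local} and Lemma~\ref{plane},
they are all Baer subplanes or all unitals. In the first case
Proposition~\ref{subplane} gives a) or b). In the second case
Proposition~\ref{unital} shows that $X$ has no residue of rank $4$. So $k=3$, and we
have c).
\end{proof}

\subsection{Two-weight codes}

\begin{theorem}\label{main}
A linear code of dimension $k$ over $\Fq$ is pure and has exactly two weights if and
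only if it comes from one of the following sets:
\begin{itemize}
\item[a)] a set of $n$ points of $\PG(1,q)$, with $2\leqslant n\leqslant q$;
\item[b)] the affine space $\AG(k-1,q)$, with $k\geqslant3$;
\item[c)] the Baer subgeometry of $\PG(k-1,q)$, with $k\geqslant3$;
\item[d)] a maximal arc of $\PG(2,q)$;
\item[e)] a unital of $\PG(2,q)$;
\item[f)] an ovoid of $\PG(3,q)$;
\item[g)] the Golay set $G_{11}\subset\PG(4,3)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{dictionary}, we have to find the pure sets for which exactly two of
the $A_i$ are non-zero. This requires $k\geqslant2$, and for $k=2$ we get a).

Let $k\geqslant3$. As $A_1>0$, we have $A_2=0$ or $A_3=0$. The set therefore occurs
in Theorem~\ref{nod2} or Theorem~\ref{nod3}, and it remains to count the weights in
each case. The sets in b) and d)--g) have two sizes of hyperplane sections. So does
the Baer subgeometry, whose hyperplane sections are its subspaces of codimension $1$
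and $2$.

Of the other sets, the whole space has one weight and $G_{12}$ has three. The affine
Baer subgeometry with $k\geqslant4$ has the three weights $d_1,d_2,d_k$, because its
residue is a Baer subgeometry and it misses a hyperplane. A binary frame has
$\lfloor(k+1)/2\rfloor$ weights. This equals $2$ only for $k=3$ and $k=4$, where the
frame is an affine plane and an ovoid respectively.
\end{proof}

Purity cannot be read off from the weight enumerator, even for projective two-weight
codes.

\begin{example}\label{same}
In $\PG(3,4)$, let $X_1$ be the Baer subgeometry and let $X_2$ be a union of three
pairwise skew lines. Each set has $15$ points, meets $15$ planes in $7$ points, and
meets the other $70$ planes in $3$ points. So $C(X_1)$ and $C(X_2)$ have the same
weight enumerator. The first code is pure. The second is not, since $X_2$ has secants
with $5$ points and secants with at most $3$.
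\end{example}

\section{Consequences of the classification}

The parameters of the sets in Theorem~\ref{main} give the resolutions of all pure
two-weight codes.

\begin{corollary}\label{table}
Up to a common factor, the shifts $d_1,\ldots,d_k$ of a pure two-weight code are those
in one of the rows below, where $q=r^2$ whenever $r$ appears. Its Betti numbers are
then given by \eqref{hk}.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
\text{set}&k&\text{shifts}\\\hline
n\text{ points of a line}&2&n-1,\ n\\
\text{affine space}&\geqslant3&d_i=q^{k-1}-\lfloor q^{k-1-i}\rfloor\\
\text{Baer subgeometry}&\geqslant3&d_i=(r^k-r^{k-i})/(r-1)\\
\text{maximal arc of degree }l&3&q(l-1),\ (q+1)(l-1),\ (q+1)(l-1)+1\\
\text{unital}&3&r^3-r,\ r^3,\ r^3+1\\
\text{ovoid}&4&q^2-q,\ q^2-1,\ q^2,\ q^2+1\\
G_{11}&5&6,\ 8,\ 9,\ 10,\ 11
\end{array}\]
\end{corollary}

For odd $q$ there is no maximal arc of degree $l$ with $2\leqslant l<q$ \cite{BBM}, and
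every ovoid is an elliptic quadric, by the theorem of Barlotti and Panella (see
\cite{H2}). This gives:

\begin{corollary}
Let $q$ be odd and not a square. Up to equivalence, uniform repetition and zero
coordinates, the pure two-weight codes of dimension at least $3$ over $\Fq$ are the
first order Reed-Muller codes, the $[q^2+1,4]$-code of the elliptic quadric and, for
$q=3$, the $[11,5,6]$-code.
\end{corollary}

The count of weights in the proof of Theorem~\ref{main} also gives information on
codes with three weights.

\begin{corollary}
The weights of a pure three-weight code are $d_1,d_2,d_3$, unless it comes from
$G_{12}$, from a binary frame of $6$ or $7$ points, or from an affine Baer
subgeometry of rank at least $4$.
\end{corollary}

Finally, the subfield geometries are recognized by their first three shifts. The
inequality below is Fisher's inequality for the residues of rank $3$; our concern is
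the case of equality.

\begin{corollary}
A pure code of dimension $k\geqslant3$ satisfies
\[(d_2-d_1)^2\leqslant d_1(d_3-d_2).\]
Equality holds if and only if the code comes from $k$ independent points, from
$\PG(k-1,r)$, or from $\AG(k-1,r)$ with $k\geqslant4$, where $\F{r}$ is a subfield of
$\Fq$.
\end{corollary}

\begin{proof}
Let the code come from $X$, and let $Z_2$ and $Z_3$ be residues of $X$ of ranks $2$
and $3$. Passing to a residue divides the remaining $d_i$ by a common factor, so
\[e(Z_2)=\frac{d_1}{d_2-d_1},\qquad e(Z_3)=\frac{d_2-d_1}{d_3-d_2}.\]
The inequality is thus Lemma~\ref{residue} b). Suppose that both numbers equal $r$.
Then $Z_3$ has $r^2+r+1$ points, with $r+1$ on each secant. If $r=1$,
Lemma~\ref{residue} shows inductively that $X$ has $k$ points. If $r\geqslant2$, then
$Z_3$ is a subplane, and Proposition~\ref{subplane} applies. Conversely, the residues
of rank $3$ of the listed sets are triangles or subplanes, so equality holds for
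them.
\end{proof}

\section{Conclusion}

The three smallest weights of a pure code of dimension at least $3$ are the first
three shifts of its resolution, except for the codes listed in Theorems~\ref{nod2}
and~\ref{nod3}.

The pure two-weight codes are those of Theorem~\ref{main}, and their resolutions are
given by Corollary~\ref{table}. The answer is stated in terms of maximal arcs, unitals
and ovoids. Every such set gives a pure code, and we do not address their
classification up to projective equivalence.

Pure codes that have words of all three weights $d_1,d_2,d_3$ are not classified here.
They include the codes of all embedded Steiner systems in $\PG(2,q)$ that have both
tangent and external lines, and most MDS codes.

\begin{thebibliography}{99}

\bibitem{BBM} S. Ball, A. Blokhuis, F. Mazzocca, \emph{Maximal arcs in Desarguesian
planes of odd order do not exist}, Combinatorica 17 (1997), 31--41.

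\bibitem{BL} T. Brylawski, D. Lucas, \emph{Uniquely representable combinatorial
geometries}, in: Teorie Combinatorie (Rome, 1973), Accademia Nazionale dei Lincei,
1976, 83--104.

\bibitem{CK} R. Calderbank, W.~M. Kantor, \emph{The geometry of two-weight codes},
Bull. London Math. Soc. 18 (1986), 97--122.

\bibitem{Ca} L.~R.~A. Casse, \emph{A solution to Beniamino Segre's ``Problem
$I_{r,q}$'' for $q$ even}, Atti Accad. Naz. Lincei Rend. 46 (1969), 13--20.

\bibitem{De} P. Delsarte, \emph{Weights of linear codes and strongly regular normed
spaces}, Discrete Math. 3 (1972), 47--64.

\bibitem{DH} J. Doyen, X. Hubaut, \emph{Finite regular locally projective spaces},
Math. Z. 119 (1971), 83--88.

\bibitem{DW} A.~W.~M. Dress, W. Wenzel, \emph{Geometric algebra for combinatorial
geometries}, Adv. Math. 77 (1989), 1--36.

\bibitem{GS} S.~R. Ghorpade, P. Singh, \emph{Pure resolutions, linear codes, and Betti
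numbers}, J. Pure Appl. Algebra 224 (2020), 106385; arXiv:2002.01799.

\bibitem{HK} J. Herzog, M. K\"uhl, \emph{On the Betti numbers of finite pure and
linear resolutions}, Comm. Algebra 12 (1984), 1627--1646.

\bibitem{H1} J.~W.~P. Hirschfeld, \emph{Projective Geometries over Finite Fields},
2nd ed., Oxford University Press, 1998.

\bibitem{H2} J.~W.~P. Hirschfeld, \emph{Finite Projective Spaces of Three
Dimensions}, Oxford University Press, 1985.

\bibitem{JV1} T. Johnsen, H. Verdure, \emph{Hamming weights and Betti numbers of
Stanley-Reisner rings associated to matroids}, Appl. Algebra Engrg. Comm. Comput. 24
(2013), 73--93.

\bibitem{JV2} T. Johnsen, H. Verdure, \emph{Stanley-Reisner resolution of constant
weight linear codes}, Des. Codes Cryptogr. 72 (2014), 471--481.

\bibitem{JT} D. Jungnickel, V.~D. Tonchev, \emph{The classification of antipodal
two-weight linear codes}, Finite Fields Appl. 50 (2018), 372--381.

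\bibitem{Mu} U.~S.~R. Murty, \emph{Equicardinal matroids}, J. Combin. Theory Ser. B 11
(1971), 120--126.

\bibitem{P} V. Pless, \emph{On the uniqueness of the Golay codes}, J. Combin. Theory 5
(1968), 215--228.

\bibitem{TS} M. Tallini Scafati, \emph{Sui $\{k,n\}$-archi di un piano grafico finito,
con particolare riguardo a quelli con due caratteri}, Atti Accad. Naz. Lincei Rend. 40
(1966), 812--818 and 1020--1025.

\bibitem{Th} J.~A. Thas, \emph{A combinatorial problem}, Geom. Dedicata 1 (1973),
236--240.

\bibitem{YME} P. Young, U.~S.~R. Murty, J. Edmonds, \emph{Equicardinal matroids and
matroid-designs}, in: Proc. Second Chapel Hill Conference on Combinatorial
Mathematics and its Applications, 1970, 498--542.

\end{thebibliography}
\end{document}
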